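\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\0}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}

\begin{document}

\title{Linear orders in rosy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a rosy theory and $\theta(x,y)$ an unstable formula without the independence property. Then $T$ defines, on the sort of $y$, a linear quasi order with infinite chains. In particular, every unstable dependent rosy theory interprets an infinite linear order. This answers a question of Shelah and Hrushovski for rosy theories, and generalises the theorem of Hasson and Onshuus on structures interpretable in o-minimal theories.
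\end{abstract}

\maketitle

\section{Background}

\subsection{Introduction}

By a theorem of Shelah, every unstable dependent (NIP) theory defines a partial order with infinite chains. A long-standing question, attributed in \cite{Si} to Shelah and Hrushovski, asks whether such a theory always interprets an infinite \emph{linear} order.

Hasson and Onshuus \cite{HO} gave a positive answer for structures interpretable in a dense o-minimal structure, where the order can even be taken o-minimal. (Their preprint assumes elimination of imaginaries; the published version does not.) Guingona and Laskowski \cite{GL} treated weakly VC-minimal theories. The strongest general result we know of is Simon's \cite{Si}: every unstable dependent theory has a $\bigvee$-definable linear quasi order with infinite chains. This settles the $\omega$-categorical case, but it does not in general give a definable order.

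The argument of \cite{HO} rests on the topology of the ambient structure, and uses \th-forking only in its last step. We show that \th-forking alone suffices, and that only one formula needs to be dependent.

\begin{definition}
Let $P$ and $Q$ be type-definable sets and $\theta(x,y)$ a formula.
\begin{enumerate}
\item $\theta$ is \emph{unstable on $P\times Q$} if there are $u_i\in P$ and $b_j\in Q$ ($i,j<\omega$) such that $\theta(u_i,b_j)$ holds if and only if $i<j$.
\item $\theta$ is \emph{dependent on $P\times Q$} if for some $k$ there are no $b_1,\dots,b_k\in Q$ such that all $2^k$ patterns of truth values of $\theta(x,b_1),\dots,\theta(x,b_k)$ occur in $P$.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $T$ be rosy and let $\theta(x,y)$ be dependent and unstable on $P\times Q$. Then there is a definable linear quasi order on the sort of $y$ with an infinite chain in $Q$.
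\end{theorem}

Globally, this characterises the rosy theories that interpret an infinite linear order.

\begin{corollary}\label{global}
A rosy theory interprets an infinite linear order if and only if some formula is both dependent and unstable. In particular, every unstable dependent rosy theory interprets an infinite linear order, on a quotient of its home sort.
\end{corollary}

No topology, rank or uniform finiteness is assumed. Rosiness passes to interpretable structures. So the corollary applies, for example, to every unstable structure interpretable in the real field with a dense multiplicative subgroup of finite rank \cite{BEG,GuHi}. It also gives back the theorem of \cite{HO}.

\begin{corollary}[Hasson--Onshuus]\label{omin}
An unstable structure $\CN$ interpretable in a dense o-minimal structure $\CM$ interprets an infinite linear order which is o-minimal with the structure induced from $\CN$.
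\end{corollary}

We do not settle the question for non-rosy theories. We return to this at the end of the paper.

\medskip

In Section \ref{generic} we show that a formula which linearly orders independent triples can be turned into a true linear quasi order. In Section \ref{finding} we construct such a formula. The proofs are completed in Section \ref{conclusion}.

The plan of descending along boundaries to a one-dimensional situation comes from \cite{HO}. Our arrays are modelled on the families of mutually indiscernible sequences in \cite{GH} and \cite{Si}, and the passage through a $\bigvee$-definable order also follows \cite{Si}. The canonical parameter argument in Lemma \ref{germ} is close to the one used for stable types in \cite{HO2}.

\subsection{Rosy theories}

We work in a monster model of $T^{eq}$, and ``definable'' allows parameters. A \emph{chain} in a quasi order consists of pairwise inequivalent, comparable elements. We write $\ind$ for \th-independence, omitting the base when it is $\0$. From now on ``forking'' means \th-forking. We refer to \cite{On,EO,Ad} for the following.

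\begin{fact}
In a rosy theory, $\ind$ is invariant, symmetric, monotone and unaffected by taking algebraic closures. It also has the following properties.
\begin{enumerate}
\item (Transitivity) $a\ind_B CD$ if and only if $a\ind_B C$ and $a\ind_{BC}D$.
\item (Extension) For all $a,B,C$ there is $a'\equiv_B a$ with $a'\ind_B C$.
\item $a\ind_B C$ if and only if no formula in $\tp(a/BC)$ forks over $B$.
\item (Local character) A type in finitely many variables has no chain of forking extensions of length $|T|^+$.
\item If $a\ind_B c$ then $\acl(Ba)\cap\acl(Bc)=\acl(B)$.
\end{enumerate}
Every type over $B$ has a \emph{Morley sequence}, that is, a sequence of realisations which is indiscernible and independent over $B$.
\end{fact}

For a complete type $r$ over $\0$, the condition ``$a\models r$ and $a\ind z$'' on $(a,z)$ is type-definable. Indeed, by symmetry it says that $z$ satisfies no formula $\phi(z,a)$ forking over $\0$, and which formulas fork depends only on $r$.

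We also use that Boolean combinations of stable relations are stable, and the following standard fact from local stability (see \cite[Chapter 1]{Pi}).

\begin{fact}\label{stab}
Let $\theta$ be stable on $X\times Y$, with $X$ definable and $Y$ type-definable. Let $Y'\subseteq Y$, and let $K$ be the closure of $\{\theta(X,b):b\in Y'\}$ in $2^X$. Then $K$ has finite Cantor--Bendixson rank. Each member of $K$ is obtained from finitely many sets $\theta(X,b)$, $b\in Y'$, by unions and intersections.
\end{fact}

Until Section \ref{conclusion} we fix $T,\theta,P,Q$ as in Theorem \ref{main}.

\section{The generically linear case}\label{generic}

\subsection{Taming $\theta$}

\begin{lemma}\label{minimal}
There are complete types $p_0\subseteq P$ and $q_0\subseteq Q$ over an algebraically closed set such that $\theta$ is unstable on $p_0\times q_0$, but stable on $p'\times q_0$ and on $p_0\times q'$ for all forking extensions $p'$ of $p_0$ and $q'$ of $q_0$.
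\end{lemma}

\begin{proof}
If $\theta$ is unstable on a product of two sets type-definable over $B$, then by Ramsey's theorem and compactness it is unstable on a product of two complete types over $\acl(B)$ inside them. Start with such a pair. As long as possible, extend it to another such pair in which one of the two types forks. At limit stages take unions; instability persists by compactness. By local character the process stops.
\end{proof}

We name the base set by constants, so that $p_0$ and $q_0$ are types over $\0=\acl(\0)$.

\begin{definition}\leavevmode
\begin{enumerate}
\item A family of tuples is \emph{free over $B$} if each member is independent, over $\0$, from $B$ together with the other members.
\item A subset of $p_0$ or of $q_0$, type-definable over $B$, is \emph{large} if it has a point $u$ with $u\ind B$. Otherwise it is \emph{small}.
\item A \emph{$\theta$-set} is a realisation $b$ of $q_0$, which we also regard as the set $\{u\models p_0:\theta(u,b)\}$. We put $b^1=b$ and $b^0=p_0\setminus b$, and write $b\approx b'$ if $b\sd b'$ is small.
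\item A \emph{cell} is a Boolean combination of $\theta$-sets, given together with the tuple defining it.
\end{enumerate}
\end{definition}

By transitivity, freeness can be checked one member at a time along any enumeration. By extension, largeness does not depend on $B$, and finite unions of small sets are small. Freeness of a family of $\theta$-sets is a type-definable condition. So is largeness, as a condition on the parameters of a set.

Lemma \ref{minimal} gives:
\begin{equation}\label{small}
\text{$\theta$ is stable on $Z\times q_0$ and on $p_0\times Y$ for all small $Z\subseteq p_0$, $Y\subseteq q_0$.}
\end{equation}

\begin{lemma}\label{germ}
Let $Z\subseteq p_0$ be type-definable over $B$. Let $c,c'$ be cells such that $c\ind_B c'$ and $Z\cap(c\sd c')$ is small. Then $Z\cap(c\sd d)$ is small for some $\acl(B)$-definable set $d$.
\end{lemma}

\begin{proof}
Let $(e_s)_{s\in\mathbb Q}$ be a Morley sequence in $\tp(c/Bc')$ containing $c$. It is independent over $B$, and each $Z\cap(e_s\sd e_t)$ is small.

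There is $N$ such that no point of $Z$ lies in $N$ of the $e_s$ and outside $N$ others. Suppose not. By indiscernibility and compactness, after possibly complementing $c$ and $c'$, there are $u_t\in Z$ ($t\in \mathbb Q$) with $u_t\in e_s$ if and only if $s<t$. The $u_t$ with $0<t<1$ lie in the small set $Z\cap(e_0\sd e_1)$, contradicting \eqref{small}.

Hence the majority vote of any $2N-1$ of the $e_s$ defines the same subset of $Z$. Take two disjoint blocks of that size. By compactness, their majorities agree on some $B$-definable $Z'\supseteq Z$. Let $d$ be the subset of $Z'$ they define. Its canonical parameter is definable over $B$ and either block, so it lies in $\acl(B)$. Finally, $Z\cap(c\sd d)$ is covered by finitely many of the small sets $Z\cap(c\sd e_s)$.
\end{proof}

\begin{lemma}\label{finite}
A small set $Y\subseteq q_0$ meets only finitely many $\approx$-classes.
\end{lemma}

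\begin{proof}
Let $Y$ be type-definable over $B$. It suffices to show that each $b\in Y$ differs from an $\acl(B)$-definable set by a small set. Then the number of classes is bounded, and hence finite, because $\not\approx$ is type-definable.

Suppose that $b\in Y$ is a counterexample. We build $B=B_0\subseteq B_1\subseteq\cdots$ with $b\ind_B B_i$. Given $B_i$, take $b'\equiv_{B_i}b$ with $b'\ind_{B_i}b$. Then $b'\ind_B b$, so $b\sd b'$ is large by Lemma \ref{germ}. Let $r$ be the type over $B_i$ of a point of $b\sd b'$ independent from $B_ibb'$. Since $b\equiv_{B_i}b'$, both $r\cap b$ and $r\setminus b$ are large.

Choose $u_i\in r\cap b$ and $v_i\in r\setminus b$, free over $B_ib$. Then choose $b_i\equiv_{B_iu_iv_i}b$ independent from $b$ over $B_iu_iv_i$, and put $B_{i+1}=B_iu_iv_ib_i$.

All the $b_j$ lie in $Y$, and $\theta(u_i,b_j)\wedge\neg\theta(v_i,b_j)$ holds if and only if $i\le j$. This contradicts \eqref{small}.
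\end{proof}

\begin{definition}\label{genlin}
Let $q\in S(A)$ be a non-forking extension of $q_0$. A formula $\rho(y,y')$ over $A$ is \emph{generically linear on $q$} if the following hold for realisations of $q$.
\begin{enumerate}
\item If $(b,c)$ is free over $A$, exactly one of $\rho(b,c)$ and $\rho(c,b)$ holds.
\item $\rho$ is transitive on triples that are free over $A$.
\item If $b\approx b'$ and $c\ind Abb'$, then $\rho(c,b)\leftrightarrow\rho(c,b')$.
\end{enumerate}
\end{definition}

The goal of this section is:

\begin{theorem}\label{straighten}
If some formula is generically linear on $q$, then there is a definable linear quasi order with an infinite chain in $q$.
\end{theorem}

\subsection{Almost nested families}

The following lemma uses the familiar relative index of two commensurable sets.

\begin{lemma}\label{index}
Let $(S_b)_{b\in D}$ be a definable family of sets, and let $m<\omega$. Suppose that for all $b,b'\in D$, one of $S_b\setminus S_{b'}$ and $S_{b'}\setminus S_b$ has at most $m$ elements. Then $D$ has a definable linear quasi order in which $b$ is strictly below $b'$ whenever $S_b\subsetneq S_{b'}$.
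\end{lemma}

\begin{proof}
Put $b\preceq b'$ if $|S_b\setminus S_{b'}|\le|S_{b'}\setminus S_b|$ in $\mathbb N\cup\{\infty\}$. This relation is total. It is definable because the smaller number is at most $m$.

Suppose $b\preceq b'\preceq b''$. Then $S_b\setminus S_{b'}$ and $S_{b'}\setminus S_{b''}$ are finite, and hence so is $S_b\setminus S_{b''}$. If $S_{b''}\setminus S_b$ is infinite, then $b\preceq b''$. Otherwise the three sets differ pairwise by finite sets. On such sets the index $|S'\setminus S|-|S\setminus S'|$ is additive, so again $b\preceq b''$. The assertion about strict inclusions is clear.
\end{proof}

\subsection{Reducing to an almost nested family}

Let $\rho$ be generically linear on $q\in S(A)$. For $b,b'\models q$, put $b\le b'$ if the set
\[
\{c\models q:\rho(c,b)\wedge\neg\rho(c,b')\}
\]
is small.

\begin{claim}\label{vee}
The relation $\le$ is a linear quasi order on $q$. If $b\approx b'$, then $b$ and $b'$ are $\le$-equivalent. If $(b,b')$ is free over $A$ and $\rho(b,b')$, then $b<b'$.
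\end{claim}

\begin{proof}
Reflexivity and transitivity are clear, and the second assertion follows from Definition \ref{genlin}(3).

Suppose that $b,b'$ are incomparable. Choose $(c,c')$ free over $Abb'$ with $\rho(c,b)$, $\neg\rho(c,b')$, $\rho(c',b')$ and $\neg\rho(c',b)$. The free triple $(c,b,c')$ gives $\rho(c,c')$. The free triple $(c',b',c)$ gives $\rho(c',c)$. This is a contradiction.

For the last assertion, take a Morley sequence in $\tp(b/Ab')$ with consecutive terms $c_{-1},b,c_1$. By indiscernibility, $\rho(b,c)$ holds for one of $c=c_{\pm1}$. This $c$ is independent from $Abb'$ and satisfies $\rho(c,b')\wedge\neg\rho(c,b)$. So $b'\not\le b$.
\end{proof}

The complement of $\le$ is type-definable. By compactness there is a relation $\to$, definable over $A$, such that for all $b,b'\models q$:
\begin{itemize}
\item $b\to b'$ implies $b\le b'$;
\item $b\to b'$ or $b'\to b$.
\end{itemize}
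In particular $b\to b$. A \emph{path} will mean a $\to$-path inside $q$.

Let $N_k(b)$ be the set of $y\models q$ having paths of length at most $k$ both to and from $b$, and put $N(b)=N_3(b)$. This set is type-definable over $Ab$. Its members are $\le$-equivalent to $b$, so it is small by Claim \ref{vee}.

\begin{claim}\label{cover}
$N_6(b)$ is covered by finitely many sets $N(b')$ with $b'\models q$.
\end{claim}

\begin{proof}
Otherwise, by Ramsey's theorem, there are $b_0,\dots,b_{14}\in N_6(b)$ with no path of length at most $3$ from $b_i$ to $b_j$ for $i<j$. Take a path $b_0=y_0\to\dots\to y_\ell=b_{14}$ with $\ell\le12$.

For $0<i<14$ we have $b_i\to y_0$ and $b_i\not\to y_\ell$. So there is $t<\ell$ with $b_i\to y_t$ and $y_{t+1}\to b_i$. Two of these thirteen indices, say $i<j$, share the same $t$. Then $b_i\to y_t\to y_{t+1}\to b_j$, a contradiction.
\end{proof}

By \eqref{small} and compactness, there is a $\0$-definable $X\supseteq p_0$ such that $\theta$ is stable on $X\times N(b)$. By conjugacy the same $X$ works for all $b\models q$. Let $K(b)$ be the closure of $\{\theta(X,y):y\in N(b)\}$ in $2^X$. Let $\Sigma(b)$ be its last non-empty Cantor--Bendixson derivative.

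By Fact \ref{stab}, $\Sigma(b)$ is a finite set of definable sets, which we identify with their canonical parameters. It is invariant over $Ab$. So it is defined by a formula $\zeta(z,b)$, where $\zeta$ is over $A$ and does not depend on $b$. We write $\Sigma(y)$ for the set defined by $\zeta(z,y)$ even when $y$ does not realise $q$.

\begin{claim}\label{skeleton}\leavevmode
\begin{enumerate}
\item There is $m<\omega$ such that $\bigcup_{y\in N(b)}\Sigma(y)$ has at most $m$ elements for all $b\models q$.
\item If $b,b'\models q$ and $\Sigma(b)\cap\Sigma(b')\neq\0$, then $b$ and $b'$ are $\le$-equivalent.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Cover $N_6(b)$ by $N(b_1),\dots,N(b_k)$. If $y\in N(b)$, then $N(y)\subseteq N_6(b)$, so $K(y)\subseteq\bigcup_iK(b_i)$. The spaces $K(y)$ and $K(b_i)$ all have the same rank, and derivatives commute with finite unions of closed sets. Hence $\Sigma(y)\subseteq\bigcup_i\Sigma(b_i)$. The bound is uniform by conjugacy.

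(2) By Lemma \ref{finite}, $N(b)$ splits into finitely many $\approx$-classes. Each $z\in\Sigma(b)$ therefore lies in the closure of a single class. By Fact \ref{stab}, $z\cap p_0$ differs from the members of that class by small sets. So a common element of $\Sigma(b)$ and $\Sigma(b')$ gives $y\in N(b)$ and $y'\in N(b')$ with $y\approx y'$. Now apply Claim \ref{vee}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{straighten}]
For $D\supseteq q$ put $W_D(b,b')=\{y\in D:y\to b,\ y\not\to b'\}$. Consider the statement
\begin{quote}
$(*_D)$ for all $b,b'\in D$, the union of the $\Sigma(y)$ over one of $W_D(b,b')$ and $W_D(b',b)$ has at most $m$ elements.
\end{quote}
It holds for $D=q$. Indeed, if $y\in W_q(b,b')$ and $y'\in W_q(b',b)$, then $y\to b\to y'\to b'\to y$. So either one of the two sets is empty, or both lie in $N(b)$ and Claim \ref{skeleton}(1) applies.

Let $(b_i)_{i<\omega}$ be a Morley sequence in $q$ with $\rho(b_i,b_j)$ for $i<j$. Consider also
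\begin{quote}
$(**_D)$ every $y\in D$ with $y\to b_0$ satisfies $y\to b_1$ and $\Sigma(y)\cap\Sigma(b_1)=\0$.
\end{quote}
This too holds for $D=q$, since a counterexample would give $b_1\le y\le b_0$.

Each statement forbids a finite configuration in $D$. By compactness, both hold for some $A$-definable $D\supseteq q$. Put
\[
S_b=\bigcup\{\Sigma(y):y\in D,\ y\to b\}\qquad(b\in D).
\]
By $(*_D)$, Lemma \ref{index} applies to this family. By $(**_D)$ and indiscernibility, $S_{b_i}\subsetneq S_{b_j}$ for $i<j$. So the $b_i$ form a chain in a definable linear quasi order on $D$.
\end{proof}

\section{Finding a generically linear order}\label{finding}

In this section we prove:

\begin{theorem}\label{exists}
Some formula is generically linear on some non-forking extension of $q_0$.
\end{theorem}

It may help to think of $\theta$-sets as half-spaces. The boundaries of $k$ of them meet in a flat of codimension $k$, and we need a way to say that a set touches this flat. When the flat is a line, the other half-spaces are ordered by where they cut it. Since there may be no actual points on the flat, we approximate it by boxes.

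\subsection{Boxes}

For $k$-tuples $\bar g,\bar h$ of $\theta$-sets, put
\[
[\bar g,\bar h]=p_0\cap\bigcap_{i\le k}(g_i\sd h_i).
\]

\begin{definition}
Let $Z\subseteq p_0$ be type-definable over $B$. We call $Z$ \emph{$\bar g$-null} if $Z\cap[\bar g,\bar h]$ is small for some $\bar h$ free over $B\bar g$. Otherwise $Z$ is \emph{$\bar g$-large}.
\end{definition}

By extension, the witness $\bar h$ can be taken free over any larger set. So the definition does not depend on $B$, and is unaffected by changing $Z$ on a small set. For $k=0$, null means small. Directly from the definition, for a $\theta$-set $c$:
\begin{equation}\label{rec}
\begin{gathered}
\text{$Z$ is $(\bar g,c)$-null if and only if}\\
\text{$Z\cap(c\sd c')$ is $\bar g$-null for some $\theta$-set $c'\ind B\bar gc$.}
\end{gathered}
\end{equation}

A \emph{transversal} of a family $(g_{i,s})_{i\le k,\,s<\omega}$ is a tuple $(g_{1,s_1},\dots,g_{k,s_k})$.

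\begin{lemma}\label{copies}
If $\bar g$ is free over $B$, there is a family $(g_{i,s})_{i\le k,\,s<\omega}$, free over $B$, such that $g_{i,0}=g_i$ and all transversals realise $\tp(\bar g/B)$.
\end{lemma}

\begin{proof}
Choose the rows in decreasing order of $i$. Let each new entry of row $i$ realise the type of $g_i$ over $B$, $g_1,\dots,g_{i-1}$ and the rows $j>i$. Take it independent from $B$, $\bar g$ and all entries chosen earlier. In any transversal, we can then replace the entries by $g_1,g_2,\dots$, one at a time, without changing its type over $B$.
\end{proof}

\begin{lemma}\label{ideal}
Let $\bar g$ be free over $B$. For subsets of $p_0$ type-definable over $B$, the following hold.
\begin{enumerate}
\item Any family of $\bar g$-null sets has a common witness $\bar h$, free over $B\bar g$.
\item Finite unions of $\bar g$-null sets are $\bar g$-null. Every $\bar g$-large set contains a $\bar g$-large complete type over $B$.
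\item If $c\ind B\bar g$ and $Z$ is $(\bar g,c)$-large, then $Z\cap c$ and $Z\setminus c$ are $\bar g$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose witnesses $\bar h_\alpha$ for the sets $Z_\alpha$ which are jointly free over $B\bar g$, and add them to $B$ to obtain $B'$. Apply Lemma \ref{copies} over $B'$ and put $h_i=g_{i,1}$. Each of the $2^k$ tuples $\bar m$ with $m_i\in\{g_i,h_i\}$ is conjugate to $\bar g$ over $B'$. So each $Z_\alpha\cap[\bar m,\bar h_\alpha]$ is small. Every point of $[\bar g,\bar h]$ lies in $[\bar m,\bar h_\alpha]$ for one such $\bar m$. Hence $Z_\alpha\cap[\bar g,\bar h]$ is small.

(2) This follows from (1), since a large set contains a large complete type.

(3) Take $c'\equiv_{B\bar g}c$ with $c'\ind B\bar gc$. By \eqref{rec}, $Z\cap(c\sd c')$ is $\bar g$-large. By (2), applied over $Bcc'$, one of $Z\cap c$ and $Z\cap c'$ is $\bar g$-large. By conjugacy both are. The same argument applies to the complements.
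\end{proof}

\subsection{Flat cells and arrays}

Throughout this subsection, $Z\subseteq p_0$ is type-definable over $B$.

\begin{definition}
Let $\bar g$ be free over $B$. A cell $c\ind B\bar g$ is \emph{flat on $Z$ along $\bar g$} if $Z\cap(c\sd c')$ is $\bar g$-null for some cell $c'\ind B\bar gc$.
\end{definition}

Informally, $c$ can be moved without changing its trace on the flat of $\bar g$. The next lemma says that only boundedly many such traces exist.

\begin{lemma}\label{flat}
Let $\bar g$ be free over $B$.
\begin{enumerate}
\item Let $(c_\alpha)_{\alpha<\lambda}$ be flat cells, free over $B\bar g$, such that $Z\cap(c_\alpha\sd c_\beta)$ is $\bar g$-large for $\alpha\ne\beta$. Then $|\lambda|\le|B|+|T|$.
\item For any set $C$ there is $B'\supseteq B$, with $\bar g$ free over $B'$ and $B'\ind_{B\bar g}C$, having the following property. For every flat cell $c\ind B'\bar g$, there is a $B'$-definable $d$ such that $Z\cap(c\sd d)$ is $\bar g$-null.
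\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose cells $c_\alpha'$ witnessing flatness, so that all the $c_\alpha$ and $c'_\alpha$ together are free over $B\bar g$. By Lemma \ref{ideal}(1) there is $\bar h$, free over all these data, such that $Z_1=Z\cap[\bar g,\bar h]$ has small intersection with each $c_\alpha\sd c'_\alpha$.

By Lemma \ref{germ}, each $c_\alpha$ agrees on $Z_1$, up to a small set, with an $\acl(B\bar g\bar h)$-definable set $d_\alpha$. For $\alpha\neq\beta$ the set $Z_1\cap(c_\alpha\sd c_\beta)$ is large, so $d_\alpha\ne d_\beta$. There are at most $|B|+|T|$ such sets.

(2) Let $B'$ consist of $B$ and a maximal family as in (1). Move the family by an automorphism over $B\bar g$ to make it independent from $C$ over $B\bar g$. By maximality, a member of the family serves as $d$.
\end{proof}

This yields a type-definable criterion for being $\bar g$-large. An \emph{array in $Z$ over $B$} is a family $(g_{i,s})_{i\le k,\,s<\omega}$ of $\theta$-sets, free over $B$, such that
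\[
Z\cap\bigcap_{i\le k}(g_{i,s_i}\sd g_{i,t_i})
\]
is large whenever $s_i\ne t_i$ for all $i$.

\begin{lemma}\label{array}\leavevmode
\begin{enumerate}
\item If $\bar g$ is free over $B$ and $Z$ is $\bar g$-large, there is an array in $Z$ over $B$ whose transversals realise $\tp(\bar g/B)$.
\item Suppose there is an array in $Z$ over $B$ whose transversals realise a partial type $\pi$ over $B$. Then $Z$ is $\bar g$-large for some $\bar g\models\pi$ free over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family given by Lemma \ref{copies} is such an array.

(2) All conditions on the array are type-definable over $B$. By Ramsey's theorem and compactness, we may take its rows to be mutually indiscernible over $B$ and of length $(|B|+|T|)^+$. Put
\[
\bar g_j=(g_{1,0},\dots,g_{j,0}),\qquad Z_j=Z\cap\bigcap_{i>j}(g_{i,0}\sd g_{i,1}).
\]
We show by induction that $Z_j$ is $\bar g_j$-large. For $j=0$ this is part of the definition of an array.

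Suppose it holds for $j-1$. Row $j$ is indiscernible over $\bar g_{j-1}$ and the parameters of $Z_j$. So $Z_j\cap(g_{j,s}\sd g_{j,t})$ is $\bar g_{j-1}$-large for all $s\ne t$. By Lemma \ref{flat}(1), the entries of row $j$ are not all flat on $Z_j$ along $\bar g_{j-1}$. As they are conjugate, none is. By \eqref{rec}, $Z_j$ is $\bar g_j$-large.
\end{proof}

\begin{lemma}\label{share}
Let $(\bar g,b)$ be free over $B$, let $\eps\in\{0,1\}$, and suppose that $Z\cap b^\eps$ is $\bar g$-large. Then there is $c\equiv_{B\bar g}b$ with $c\ind B\bar gb$ such that $Z\cap b^\eps\cap c^\eps$ is $\bar g$-large.
\end{lemma}

\begin{proof}
Take an array in $Z\cap b^\eps$ over $Bb$ whose transversals realise $\tp(\bar g/Bb)$. Choose a point in each of the large sets required by the definition of an array. Do this so that the entries, the points and $b$ form a family free over $B$. Let $c$ realise the type of $b$ over $B$, the entries and the points, with $c$ independent from all of these together with $b$.

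The chosen points lie in $c^\eps$, and each is independent from $B$, $b$, $c$ and the entries. So we have an array in $Z\cap b^\eps\cap c^\eps$ over $Bbc$. Its transversals $\bar g'$ satisfy
\[
\bar g'b\equiv_B\bar g'c\equiv_B\bar gb.
\]
By Lemma \ref{array}(2), the set $Z\cap b^\eps\cap c^\eps$ is $\bar g'$-large for some $\bar g'$ which satisfies this condition and is free over $Bbc$. Now apply an automorphism over $Bb$ taking $\bar g'$ to $\bar g$.
\end{proof}

\subsection{Going down to a line}

Suppose that $p_0$ is $\bar g$-large for a $k$-tuple $\bar g$ free over $\0$. By repeated use of Lemma \ref{ideal}(3), all $2^k$ sets $\bigcap_i g_i^{\eps_i}$ are non-empty. Since $\theta$ is dependent on $P\times Q$, there is a largest such $k$; call it $n$. This is our only use of dependence.

We have $n\ge1$. Otherwise, by Lemma \ref{germ}, each $\theta$-set $b$ would differ from a $\0$-definable set by a small set. As $p_0$ is complete, $b^0$ or $b^1$ would be small. But all $\theta$-sets are conjugate, so $b$ lies in the middle of a $\mathbb Q$-indexed sequence witnessing instability. Hence $\theta$ is unstable on both $b^0\times q_0$ and $b^1\times q_0$, contradicting \eqref{small}.

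Fix a free $n$-tuple $(\bar a,b)$ for which $p_0$ is $(\bar a,b)$-large. The flat of $\bar a$ will be our line. We first enlarge the base twice.

By \eqref{rec} and the maximality of $n$, every $\theta$-set $c\ind\bar ab$ is flat on $p_0$ along $(\bar a,b)$. Let $B_1$ be given by Lemma \ref{flat}(2) for these data. By Lemma \ref{ideal}(2), choose an $(\bar a,b)$-large complete type $p_1\subseteq p_0$ over $B_1$. Since $p_1$ is complete, we obtain:
\begin{enumerate}
\item[(A)] For each $\theta$-set $c\ind B_1\bar ab$, exactly one of $p_1\cap c^0$ and $p_1\cap c^1$ is $(\bar a,b)$-null.
\end{enumerate}

Next apply Lemma \ref{flat}(2) to $p_1$ and $\bar a$ over $B_1$, with $C=\{b\}$. We get $B_2\supseteq B_1$ over which $(\bar a,b)$ is still free. Choose an $(\bar a,b)$-large complete type $p\subseteq p_1$ over $B_2$. Then:
\begin{enumerate}
\item[(B)] If a cell $c\ind B_2\bar a$ is flat on $p_1$ along $\bar a$, then $p\cap c$ or $p\setminus c$ is $\bar a$-null.
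\end{enumerate}

Let $q_1=\tp(b/B_2\bar a)$. All of the above holds with any realisation of $q_1$ in place of $b$. For $b,c\models q_1$ free over $B_2\bar a$, let $\nu(b,c)\in\{0,1\}$ be the value, given by (A), for which $p_1\cap c^{\nu(b,c)}$ is $(\bar a,b)$-null.

\begin{claim}\label{quadrant}
Let $b,c\models q_1$ be free over $B_2\bar a$, and put $\delta=\nu(c,b)$ and $\eps=\nu(b,c)$. Then $p\cap b^\delta\cap c^\eps$ is $\bar a$-null.
\end{claim}

\begin{proof}
By \eqref{rec}, there is $b''\ind B_2\bar abc$ such that $p_1\cap c^\eps\cap(b\sd b'')$ is $\bar a$-null. Take $b'\equiv_{B_2\bar acb''}b$ with $b'\ind B_2\bar abcb''$. The same statement holds with $b'$ in place of $b$. By Lemma \ref{ideal}(2),
\[
p_1\cap c^\eps\cap(b\sd b')\quad\text{is $\bar a$-null.}
\]
By conjugacy, $p_1\cap(b')^\delta$ is $(\bar a,c)$-null. So there is $c'\ind B_2\bar abcb'$ such that
\[
p_1\cap(b')^\delta\cap(c\sd c')\quad\text{is $\bar a$-null.}
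\]

On $p_1$, the cells $b^\delta\cap c^\eps$ and $(b')^\delta\cap(c')^\eps$ differ only within the two displayed sets. Hence $b^\delta\cap c^\eps$ is flat on $p_1$ along $\bar a$. By (B), either it or its complement is $\bar a$-null on $p$. The complement contains $p\cap b^{1-\delta}$, which is $\bar a$-large by Lemma \ref{ideal}(3).
\end{proof}

So one of the four quadrants of $b$ and $c$ always misses the line. It remains to arrange that this quadrant is $b\setminus c$ or $c\setminus b$.

\begin{claim}\label{both}
The function $\nu$ takes both values.
\end{claim}

\begin{proof}
Fix $\eps\in\{0,1\}$ and $b\models q_1$. The set $p\cap b^\eps$ is $\bar a$-large. By Lemma \ref{share}, there is $c\models q_1$, with $(b,c)$ free over $B_2\bar a$, such that $p\cap b^\eps\cap c^\eps$ is $\bar a$-large. By Claim \ref{quadrant}, one of $\nu(b,c)$ and $\nu(c,b)$ equals $1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
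By Claim \ref{both}, conjugacy and extension, there are $e_0,e_1,b\models q_1$, free over $B_2\bar a$, with $\nu(e_\eps,b)=1-\eps$ for $\eps=0,1$. Put $A=B_2\bar ae_0e_1$ and $q=\tp(b/A)$.

Let $b,c\models q$ be free over $A$, and let $\eps\in\{0,1\}$. Both $p\cap b^{1-\eps}$ and $p\cap c^{1-\eps}$ are $(\bar a,e_\eps)$-null. By Lemma \ref{ideal}(2), $p\cap b^\eps\cap c^\eps$ is therefore $(\bar a,e_\eps)$-large, and hence $\bar a$-large. By Claim \ref{quadrant}, one of
\[
p\cap(b\setminus c),\qquad p\cap(c\setminus b)
\]
must be $\bar a$-null. Their union is $\bar a$-large by \eqref{rec}, since $p$ is $(\bar a,b)$-large. So exactly one of them is $\bar a$-null.

For such a pair, write $R(b,c)$ if $p\cap(c\setminus b)$ is $\bar a$-large, or equivalently if $p\cap(b\setminus c)$ is $\bar a$-null. Then $R$ satisfies condition (1) of Definition \ref{genlin}. It satisfies (2) by Lemma \ref{ideal}(2) and the inclusion $b\setminus e\subseteq(b\setminus c)\cup(c\setminus e)$. It satisfies (3) because changing a set by a small set does not affect nullity.

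By Lemma \ref{array}, $R(b,c)$ holds if and only if there is an array in $p\cap(c\setminus b)$ over $B_2bc$ whose transversals realise $\tp(\bar a/B_2bc)$. This condition on $(b,c)$ is type-definable over $A$. So $R$ and its converse are disjoint type-definable sets which cover the free pairs. By compactness, some formula $\rho$ over $A$ agrees with $R$ on all free pairs. It is generically linear on $q$.
\end{proof}

\section{Interpreting a linear order}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{exists} and \ref{straighten}, some definable set $D$ carries a definable linear quasi order with an infinite chain in $q\subseteq Q$. Extend it to the whole sort by making the complement of $D$ a single top class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The formula defining an infinite linear order is dependent and unstable. The converse is Theorem \ref{main}. For the last assertion, an unstable theory has an unstable formula $\theta(x,y)$ in which $y$ is a single variable \cite[Chapter II]{Sh}.
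\end{proof}

The theorem also has a local consequence. In \cite{HO}, a type is called weakly unstable if some definable quasi order has infinite chains in it. Applying Theorem \ref{main} to the strict part of that quasi order gives:

\begin{corollary}
In a dependent rosy theory, every weakly unstable type contains an infinite chain of a definable \emph{linear} quasi order.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{omin}]
We find a linear order interpretable in $\CN$ which is $\CM$-definably isomorphic to an interval of $\CM$. This is a first-order condition on the parameters, so we may assume that $\CM$ is saturated.

Structures interpretable in $\CM$ are dependent and rosy, of finite \th-rank (see \cite[\S1]{HO2}). So $\CN$ interprets an infinite linear order $L$. Choose an infinite interval $J\subseteq L$ of least \th-rank in $\CM^{eq}$.

Take a non-algebraic element of $J$ and a real tuple representing it. Add the coordinates of this tuple to the parameters one at a time, until the element becomes algebraic. It is then definable, as $L$ is linearly ordered. This gives an $\CM$-definable function $f$ of one variable into $J$, with infinite image. By o-minimality, as in \cite[\S2]{HO}, $f$ is strictly monotone on some interval $I=[s,t]$. Reversing $L$ if necessary, assume that it is increasing.

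For $f(s)\le x\le f(t)$ put $\pi(x)=\sup\{r\in I:f(r)\le x\}$. The fibres of $\pi$ are convex, and $\pi(f(r))=r$. A fibre over a non-algebraic point strongly divides, so it has smaller rank than $J$. It is therefore finite, since otherwise it would contain an infinite interval. By compactness we may shrink $I$ so that all fibres have fewer than $k$ elements, for some $k$.

Since $I$ is dense, two points lie in the same fibre if and only if fewer than $k$ points lie between them. This relation is definable in $L$. The quotient by it is thus interpretable in $\CN$, and $\pi$ maps it isomorphically onto $I$.
\end{proof}

The dependence of $\theta$ cannot be dropped from Theorem \ref{main}: the random graph is rosy and unstable, and interprets no infinite linear order. We do not know whether rosiness can be dropped. Without it, the descent in Lemma \ref{minimal} need not stop, and the calculus of free families is not available. Corollary \ref{global} does restrict a possible counterexample, since every unstable structure interpretable in it must be non-rosy. Two cases that our method leaves open seem a natural place to continue.

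\begin{enumerate}
\item Does every unstable dp-minimal theory interpret an infinite linear order?
\item Does every unstable structure interpretable in a weakly o-minimal theory interpret one?
\end{enumerate}

\end{document}
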